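\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bal}{\mathsf{balance}}
\newcommand{\Yes}{\textup{\textsc{Yes}}}
\newcommand{\No}{\textup{\textsc{No}}}
\newcommand{\minBSM}{\textup{\textsc{Above-Min BSM}}}
\newcommand{\maxBSM}{\textup{\textsc{Above-Max BSM}}}
\newcommand{\problem}[4]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\\ \textbf{Parameter:} #4
\end{minipage}}\par\medskip}

\begin{document}

\title{Balanced Stable Marriage: One Cut is Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
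\maketitle

\begin{abstract}
{\sc Balanced Stable Marriage} asks for a stable matching in which neither the men nor the women have total dissatisfaction above a target $k$. Gupta, Roy, Saurabh and Zehavi studied this problem with the parameter $t$ equal to the distance from $k$ to the optimum of one of the two sides. For the smaller optimum, they obtained a kernel with $3t$ people per side and an $\OO^*(8^t)$-time algorithm. For the larger one, they proved W[1]-hardness. We give short proofs of all three theorems with no loss in the bounds. In particular, their ten reduction rules are replaced by one construction, whose correctness rests on one lemma about blocking pairs. We also improve the running time to $\OO^*(2^t)$.
\end{abstract}

\section{Introduction}

A two-sided market may have many stable outcomes, and the two sides disagree about which is best. The standard model for this situation is {\sc Stable Marriage}. An instance consists of a set $M$ of men and a set $W$ of women. Each person $a$ has a strictly ordered list of some people on the other side, and $p_a(b)$ is the position of $b$ in this list, counted from $1$. Listing is mutual, and two people who list each other form an {\em acceptable pair}. A {\em matching} $\mu$ is a set of disjoint acceptable pairs, and $\mu(a)$ is the partner of $a$. An acceptable pair {\em blocks} $\mu$ if each of its members is unmatched or prefers the other member to his or her partner. A matching that no pair blocks is {\em stable}.

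Gale and Shapley~\cite{GS62} showed that there is always a stable matching $\mu_M$ that is best for all men, and a stable matching $\mu_W$ that is best for all women. Each is the worst stable matching for the other side. To measure the quality of a compromise, let
\[
c_M(\mu)=\sum_{(m,w)\in\mu}p_m(w),\qquad c_W(\mu)=\sum_{(m,w)\in\mu}p_w(m),\qquad \bal(\mu)=\max\{c_M(\mu),c_W(\mu)\}.
\]
In {\sc Balanced Stable Marriage} we are also given a target $k$, and we seek a {\em solution}, that is, a stable matching of balance at most $k$. Feder~\cite{Feder} proved that the problem is NP-hard. It has since been studied with respect to treewidth~\cite{GSZ}, under restricted preferences~\cite{CR}, and from a practical standpoint~\cite{WUK}.

No stable matching has balance below $O_M=c_M(\mu_M)$ or below $O_W=c_W(\mu_W)$. This led Gupta, Roy, Saurabh and Zehavi~\cite{GRSZ} to the following two parameterizations.

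\problem{\minBSM}{A {\sc Stable Marriage} instance and a target $k\ge 0$.}{Does some stable matching have balance at most $k$?}{$t=k-\min\{O_M,O_W\}$.}

\problem{\maxBSM}{A {\sc Stable Marriage} instance and a target $k\ge 0$.}{Does some stable matching have balance at most $k$?}{$t=k-\max\{O_M,O_W\}$.}

Their central result is a kernel for \minBSM\ with a linear number of people. They also gave an $\OO^*(8^t)$-time algorithm for this problem, and showed that \maxBSM\ is W[1]-hard. We know of no other proofs of these theorems. Our comparisons refer to the arXiv version of~\cite{GRSZ}.

\paragraph{Our Contribution.}
We reprove the three theorems. The only external results we use are the textbook properties of $\mu_M$ and $\mu_W$ (Proposition~\ref{prop:known}) and the W[1]-hardness of {\sc Clique}. In particular, we do not need the theory of rotations.

\begin{itemize}
\item First, we obtain the kernel (Section~\ref{sec:kernel}). The proof in~\cite{GRSZ} uses ten reduction rules, eight of which are iterated until none applies. The optimal matchings can change along the way, so both they and the parameter must be followed through every step. We instead cut each list once, with reference to the optimal matchings of the {\em input}. This is possible because of Lemma~\ref{lem:block}, which locates the blocking pairs of every matching that lies between $\mu_M$ and $\mu_W$. That one lemma justifies discarding prefixes, suffixes, unmatched people, happy people and expensive entries. We never need to identify the optimal matchings of the output.

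\item Second, we show that the $\OO^*(8^t)$ bound needs neither the kernel nor a search tree, since a solution can be encoded by a subset of $\{1,\dots,3t\}$ (Section~\ref{sec:alg}). As a separate addition, we give an $\OO^*(2^t)$-time algorithm.

\item Third, we prove W[1]-hardness (Section~\ref{sec:hard}). We choose the costs so that the women's constraint says precisely that enough edges are selected, which removes most of the calculations.
\end{itemize}

Several ingredients come from earlier work. The count of sad people, the cutoff at position $t+1$, and the use of dummy couples to fill gaps are ideas of~\cite{GRSZ}, and we prove what we need about them. Chen et al.~\cite{CHSY} also remove fixed couples and low-ranked entries in their kernel for {\sc Egalitarian Stable Roommates}. Restricting a list to the part between the best and the worst stable partner is the idea behind the GS-lists of~\cite{GI}. Our reduction is a trimmed and reweighted version of the one in~\cite{GRSZ}. Its pattern, in which an edge may be selected only together with its endpoints, is familiar from {\sc Partially Ordered Knapsack}~\cite{JN}, and expressing such constraints through stability goes back to Irving and Leather~\cite{IL}.

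\section{Preliminaries}

A matching is {\em perfect} if nobody is left unmatched. When several instances are in play, we write $\mu_M(\I)$, $O_M(\I)$ and so on.

\paragraph{Parameterized Complexity.}
A {\em kernel} is the output of a polynomial-time algorithm that turns an instance into an equivalent instance of the same problem. The parameter must not grow, and the size of the output must be bounded in terms of the original parameter. As in~\cite{GRSZ}, the algorithm may instead answer \Yes\ or \No, which stands for a fixed trivial instance. The notation $\OO^*$ suppresses polynomial factors. See~\cite{book} for further background.

\paragraph{Lists with Blanks.}
It is convenient to let lists contain {\em blanks}, which are entries that occupy a position but name nobody. Blanks affect costs, but have no effect on stability. They are easy to remove.

\begin{lemma}\label{lem:fill}
Consider an instance with $n$ men and $n$ women, and let $d$ be the largest number of blanks in a list. In polynomial time we can compute an equivalent instance without blanks that has $n+d$ men, $n+d$ women, and the same values of $k-O_M$ and $k-O_W$. The old lists keep their lengths, and the new lists have length at most $n+1$.
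\end{lemma}

\begin{proof}
For $i=1,\dots,d$, add a man $x_i$ and a woman $y_i$ who rank each other first. Write $y_i$ in the $i$th blank of every man who has one, and $x_i$ in the $i$th blank of every woman who has one. Each new person appends, in any order, the old people who now list him or her. Every stable matching contains all pairs $(x_i,y_i)$, and a matching that contains them has no blocking pair involving a new person. Hence the new stable matchings are exactly the old ones extended by these $d$ pairs. Both costs grow by $d$, so we replace $k$ by $k+d$.
\end{proof}

\paragraph{Known Results.}
The following facts concern only the order of the lists, so they also hold in the presence of blanks.

\begin{proposition}[\cite{GS62,GS85}; see also \cite{GI}]\label{prop:known}
All stable matchings of an instance match the same set of people. Moreover, one can compute in polynomial time stable matchings $\mu_M$ and $\mu_W$ with the following property. Among all stable matchings, $\mu_M$ gives every matched man his best partner and every matched woman her worst, and $\mu_W$ does the opposite.
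\end{proposition}

\section{Kernel}\label{sec:kernel}

This section is devoted to the main theorem.

\begin{theorem}[\cite{GRSZ}]\label{thm:kernel}
\minBSM\ has a kernel with at most $3t$ people on each side, in which every preference list has length at most $2t+1$.
\end{theorem}

Let $\I$ be the input. By symmetry, assume that $\Delta=O_M-O_W\ge0$, so that $t=k-O_W$. If $k<O_M$, we answer \No. Otherwise, if $\mu_M=\mu_W$, we answer \Yes. From now on, $t\ge 0$ and $\mu_M\ne\mu_W$. We first study the matchings that lie between $\mu_M$ and $\mu_W$, and then write down the kernel.

\subsection{Between the Two Extremes}\label{sec:between}

\begin{definition}
Let $a$ be a person matched by $\mu_M$. The {\em window} of $a$ is the segment of $a$'s list between $\mu_M(a)$ and $\mu_W(a)$, both included. The position of $b$ in this window, counted from $1$, is denoted by $r_a(b)$. A matching is {\em admissible} if it matches the same people as $\mu_M$, each to a member of his or her window.
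\end{definition}

By Proposition~\ref{prop:known}, every stable matching is admissible. Following~\cite{GRSZ}, we call a person with a window {\em happy} if it has one entry, and {\em sad} if it has more. An admissible matching thus consists of the {\em happy pairs} $\mu_M\cap\mu_W$ and a perfect matching of the sad people. Let $M_S$ and $W_S$ be the sets of sad men and sad women, and let $s=|M_S|=|W_S|\ge1$.

For an admissible $\mu$ we have $c_M(\mu)=O_M+\sum_{m\in M_S}(r_m(\mu(m))-1)$, and likewise for the women. Since $k=O_W+t$, it follows that $\bal(\mu)\le k$ if and only if
\begin{equation}\label{eq:budget}
\Delta+\sum_{m\in M_S}r_m(\mu(m))\le s+t\qquad\text{and}\qquad\sum_{w\in W_S}r_w(\mu(w))\le s+t.
\end{equation}

\begin{lemma}\label{lem:count}
If $\I$ is a \Yes-instance, then $s\le 2t$.
\end{lemma}

\begin{proof}
Let $(m,w)$ be one of the $s$ pairs of sad people in a solution. It does not belong to both $\mu_M$ and $\mu_W$, so $r_m(w)+r_w(m)\ge3$. Adding the two inequalities in~\eqref{eq:budget} gives $3s\le 2(s+t)$.
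\end{proof}

The next lemma is the key to the proof. It says that to test an admissible matching for stability, it suffices to read each sad person's window down to his or her partner.

\begin{lemma}\label{lem:block}
Suppose that $(m,w)$ blocks an admissible matching $\mu$. Then $m$ and $w$ are sad, $w$ appears before $\mu(m)$ in the window of $m$, and $m$ appears before $\mu(w)$ in the window of $w$.
\end{lemma}

\begin{proof}
Either $w$ is unmatched in both $\mu$ and $\mu_M$, or she prefers $m$ to $\mu(w)$, and hence to $\mu_M(w)$, the last entry of her window. As $(m,w)$ does not block $\mu_M$, the man $m$ is matched by $\mu_M$ and does not prefer $w$ to $\mu_M(m)$, the first entry of his window. However, he does prefer $w$ to $\mu(m)$. Thus $w$ appears in his window before $\mu(m)$, and in particular he is sad. The claims about $w$ follow symmetrically, using $\mu_W$.
\end{proof}

\subsection{Cutting the Lists}

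We construct an instance $\J$ with blanks. Its people are the sad people of $\I$, its target is $s+t$, and its lists are obtained as follows.

\begin{enumerate}
\item {\bf Copy.} Each person takes his or her window as a list. One arbitrary man puts $\Delta$ blanks in front of his.
\item {\bf Cut.} All entries beyond position $t+1$ are deleted.
\item {\bf Blank out.} An entry $b$ in the list of $a$ is kept if $b$ is sad and still lists $a$ after Step~2. Otherwise it becomes a blank.
\end{enumerate}

Steps 2 and 3 do not move any entry. Therefore, the two costs of a perfect matching of $\J$ are exactly the two left-hand sides in~\eqref{eq:budget}.

\begin{lemma}\label{lem:equiv}
$\I$ has a solution if and only if $\J$ has a solution that is a perfect matching.
\end{lemma}

\begin{proof}
Let $\mu$ be a solution of $\I$, and let $\nu$ be its restriction to the sad people. Consider the positions of the partners in $\nu$ after Step~1. On each side these are $s$ positive integers, and by~\eqref{eq:budget} their sum is at most $s+t$. So each of them is at most $t+1$, and all pairs of $\nu$ survive Steps~2 and~3. Thus $\nu$ is a perfect matching of $\J$ of balance at most $s+t$. It is stable, since a pair blocking $\nu$ in $\J$ would block $\mu$ in $\I$.

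Conversely, let $\nu$ be a perfect solution of $\J$, and let $\mu$ consist of $\nu$ and the happy pairs. Then $\mu$ is admissible and satisfies~\eqref{eq:budget}, so $\bal(\mu)\le k$. Suppose that $(m,w)$ blocks $\mu$. By Lemma~\ref{lem:block}, both $m$ and $w$ belong to $\J$, and after Step~1 each lists the other ahead of his or her partner in $\nu$. The entries of these partners survive Step~2, and hence so do the two earlier entries. Step~3 then keeps both of them. Thus $(m,w)$ blocks $\nu$ in $\J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Construct $\J$ and compute one of its stable matchings. If $s>2t$, or if this matching is not perfect, answer \No. This is correct by Lemmata~\ref{lem:count} and~\ref{lem:equiv} and Proposition~\ref{prop:known}.

Otherwise, all stable matchings of $\J$ are perfect. Then $\J$ is equivalent to $\I$ by Lemma~\ref{lem:equiv}. Moreover, $O_M(\J)$ and $O_W(\J)$ are at least $s$, so the parameter of $\J$ is at most $t$. Each list of $\J$ has at most $t+1$ entries, one of which is a partner, so it has at most $t$ blanks. Lemma~\ref{lem:fill} now yields an equivalent instance without blanks and with the same parameter as $\J$. It has at most $s+t\le3t$ people per side, and its lists have length at most $\max\{t+1,s+1\}\le 2t+1$. All steps take polynomial time, since $\Delta\le O_M$ is at most the total length of the input lists.
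\end{proof}

\section{Parameterized Algorithm}\label{sec:alg}

The second theorem of~\cite{GRSZ} follows from Section~\ref{sec:between} alone.

\begin{theorem}[\cite{GRSZ}]\label{thm:alg}
There is an $\OO^*(8^t)$-time algorithm for \minBSM.
\end{theorem}

\begin{proof}
Dispose of the trivial cases as in Section~\ref{sec:kernel}, and answer \No\ if $s>2t$. Fix an order on $M_S$. A solution $\mu$ is determined by the sequence of positive integers $r_m(\mu(m))$, $m\in M_S$, whose sum is at most $s+t\le3t$ by~\eqref{eq:budget}. This sequence is in turn determined by the set of its partial sums, which is a subset of $\{1,\dots,3t\}$. We try all $8^t$ subsets, and test in polynomial time whether each one encodes a solution.
\end{proof}

\paragraph{A Faster Algorithm.}
The following improvement is not used elsewhere in the paper. Its branching step is in the spirit of the breakmarriage operation of McVitie and Wilson~\cite{MW}.

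\begin{theorem}\label{thm:fast}
There is an $\OO^*(2^t)$-time algorithm for \minBSM.
\end{theorem}

\begin{proof}
Let $A$ be the set of people matched by the stable matchings of the input. To {\em truncate} the list of $a\in A$ means to delete a suffix of it, and to replace $a$ by a blank in the lists of the deleted people. This moves no entry. If a matching $\mu$ of the truncated instance matches $a$, then $a$ prefers $\mu(a)$ to every deleted person. Such a matching is therefore stable after the truncation if and only if it was stable before.

We decide recursively whether an instance $\K$ has a solution that matches exactly $A$. Compute $\mu_M$ and $\mu_W$ for $\K$. {\em Discard} $\K$, answering \No, if they do not match exactly $A$ or if $\max\{O_M,O_W\}>k$. Otherwise, answer \Yes\ if $\mu_M=\mu_W$. In the remaining case, choose $(m,w)\in\mu_M\setminus\mu_W$ and recurse on two instances:
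\begin{itemize}
\item $\K_1$, in which the list of $m$ is truncated just after $w$;
\item $\K_2$, in which the list of $w$ is truncated just before $m$.
\end{itemize}
A stable matching of $\K$ either contains $(m,w)$ or gives $w$ a partner whom she prefers to $m$, so it survives in $\K_1$ or in $\K_2$. Hence the answer for $\K$ is \Yes\ exactly when it is \Yes\ for $\K_1$ or $\K_2$.

If $\K_i$ is not discarded, then all its stable matchings are stable in $\K$, so neither $O_M$ nor $O_W$ has decreased. Furthermore, $\K_1$ excludes $\mu_W(\K)$, and $\K_2$ excludes $\mu_M(\K)$. Two distinct matchings of the same people differ on at least two men and at least two women. So $O_W$ has grown by at least $2$ if $i=1$, and $O_M$ has grown by at least $2$ if $i=2$. The measure $2k-O_M-O_W$ is initially at most $2t$, and it is non-negative in every instance that is not discarded. Thus the binary search tree has depth at most $t+1$.
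\end{proof}

\section{Hardness}\label{sec:hard}

It remains to treat the second parameterization.

\begin{theorem}[\cite{GRSZ}]\label{thm:hard}
The problem \maxBSM\ is \textup{W[1]}-hard.
\end{theorem}

We reduce from {\sc Clique}, which asks whether a graph $G=(V,E)$ has $q$ pairwise adjacent vertices, and is W[1]-hard with parameter $q$~\cite{DF}. Let $h=\binom q2$ and $N=2|V|+2|E|$. We assume that $|V|\ge q\ge2$ and $|E|>h$, since the other cases are easily decided in polynomial time.

\subsection{Reduction}

For each $z\in V\cup E$ we create a {\em group} of two men $m_z,m'_z$ and two women $w_z,w'_z$, so there are $N$ people per side. The lists for a vertex $v$ and for an edge $e=\{u,v\}$ are as follows.
\[
\begin{array}{rl@{\qquad\qquad}rl}
m_v: & w_v,\ w'_v & m_e: & w_e,\ w_u,\ w_v,\ w'_e\\[2pt]
m'_v: & w'_v,\ w_v & m'_e: & w'_e,\ w_e\\[2pt]
w_v: & m'_v,\ (\text{all } m_f \text{ with } v\in f\in E),\ m_v & w_e: & m'_e,\ (N-1\text{ blanks}),\ m_e\\[2pt]
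w'_v: & m_v,\ m'_v & w'_e: & m_e,\ m'_e
\end{array}
\]
The men $m_f$ appear in any order. Set
\[
k=2N+(N+1)(|E|-h),\qquad D=k-N-(2q+4h),
\]
and put $D$ blanks in front of the list of one man. Here $D\ge0$, because $k-N>2N\ge 2q+4h$. The construction takes polynomial time, and by Lemma~\ref{lem:fill} it suffices to analyze it with its blanks.

We say that $z$ is {\em off} in a matching that contains $(m_z,w_z)$ and $(m'_z,w'_z)$, and {\em on} in a matching that contains $(m_z,w'_z)$ and $(m'_z,w_z)$. When $z$ is off, both of its men have their favorite partners. When it is on, both of its women do.

\subsection{The Parameter}

By the last remark, $\mu_M$ is the matching in which everything is off, and $\mu_W$ is the one in which everything is on. Hence $O_M=N+D$ and $O_W=N$, and the parameter is
\[
t=k-N-D=2q+4h=2q^2.
\]

\subsection{Correctness}

For $U\subseteq V$ and $S\subseteq E$, let $\mu_{U,S}$ be the matching in which the members of $U\cup S$ are on and all other vertices and edges are off.

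\begin{lemma}\label{lem:stable}
The stable matchings are exactly the matchings $\mu_{U,S}$ in which every edge of $S$ has both endpoints in $U$.
\end{lemma}

\begin{proof}
Since $\mu_M$ is perfect, so is every stable matching. The two men of a vertex accept only the two women of that vertex, so they are matched to these women. This leaves the two men of an edge only the two women of that edge. Thus every stable matching has the form $\mu_{U,S}$.

No pair within a group blocks $\mu_{U,S}$, because one of its members has his or her favorite partner. The only other acceptable pairs are the pairs $(m_e,w_v)$ with $v\in e$. Such a pair blocks exactly when $e$ is on and $v$ is off.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Compared with their favorite partners, the men of a group that is on pay an extra $2$ for a vertex and $4$ for an edge. The women of a group that is off pay an extra $\deg(v)+2$ for a vertex $v$ and $N+1$ for an edge. Since $\sum_{v\in V}(\deg(v)+2)=N$, we obtain
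\begin{align*}
c_M(\mu_{U,S})&=k+2(|U|-q)+4(|S|-h),\\
c_W(\mu_{U,S})&=k+(N+1)(h-|S|)-\sum_{v\in U}(\deg(v)+2).
\end{align*}
The last sum lies between $0$ and $N$. Hence $c_W(\mu_{U,S})\le k$ if and only if $|S|\ge h$.

If $U$ is a clique on $q$ vertices and $S$ is its edge set, then $\mu_{U,S}$ is stable by Lemma~\ref{lem:stable}, and both of its costs are at most $k$. Conversely, let $\mu_{U,S}$ be a solution. The women's cost gives $|S|\ge h$, and the men's cost then gives $|U|\le q$. By Lemma~\ref{lem:stable}, the set $U$ spans at least $\binom q2$ edges, so it is a clique on $q$ vertices.
\end{proof}

\end{document}
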